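\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}

\title{\bf Almost Polynomial Hardness for the\\ Orthogonality Dimension of Hypergraphs}
\author{Claude}
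\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthogonality dimension $\od(H)$ of a hypergraph $H$ is the least $t$ such that the vertices can be mapped to nonzero vectors of $\R^t$ with an orthogonal pair in every hyperedge. Haviv (2019) proved that for $n$-vertex $k$-uniform hypergraphs with $k\ge4$, telling $\od(H)\le2$ from $\od(H)\ge t$ is $\NP$-hard for $t=\log^\delta n$ and quasi-$\NP$-hard for $t=\log^{1-o(1)}n$. We raise the gap from logarithmic to almost polynomial. For every $\eps>0$ and some constant $k=O(1/\eps)$, the problem is $\NP$-hard for $t=2^{(\log n)^{1-\eps}}$, and unless $3$-SAT has subexponential time algorithms it is hard for $t=n^{1/(\log\log n)^{\eps}}$. It is quasi-$\NP$-hard for $t=2^{(\log n)^{1-\eps}}$ whenever $k\ge12$, and for $t=2^{(\log n)^{\Omega(1)}}$ whenever $k\ge4$. All the reductions are deterministic.
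\end{abstract}

\section{Introduction}

Suppose that every vertex of a hypergraph $H$ is given a nonzero vector in $\R^t$. These vectors form a $t$-dimensional {\em orthogonal representation} of $H$ if no hyperedge has pairwise non-orthogonal vectors. The least $t$ for which this can be achieved is the {\em orthogonality dimension} $\od(H)$. For graphs, the notion goes back to the work of Lov\'asz on the Shannon capacity~\cite{Lovasz79}, and its complex version plays a role in quantum communication complexity~\cite{deWolf}.

The parameter is tied to the chromatic number $\chi(H)$ by
\begin{equation}\label{eq:chi}
\log_3\chi(H)\le\od(H)\le\chi(H),
\end{equation}
and the exponential separation allowed by~\eqref{eq:chi} does occur (see~\cite{Haviv19}). Hence a hardness result for coloring loses a logarithm when it is transferred to the orthogonality dimension. Since $\chi(H)\le n$ for an $n$-vertex hypergraph, no such transfer can give a gap larger than $O(\log n)$. This paper is concerned with gaps far above that bound.

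For a function $t=t(n)$, let $\Gap_k(t)$ denote the problem of deciding whether a given $n$-vertex $k$-uniform hypergraph $H$ has $\od(H)\le2$ or $\od(H)\ge t$.

\subsection{Previous Hardness Results}

For graphs, Peeters~\cite{Peeters96} proved that deciding whether $\od(G)\le3$ is $\NP$-hard. Chawin and Haviv~\cite{CH23} obtained the gap $t$ versus $2^{(1-o(1))t/2}$ for large constants $t$.

For hypergraphs, most of the literature concerns coloring. It is $\NP$-hard to color a $2$-colorable $k$-uniform hypergraph with any constant number of colors, as shown for $k\ge4$ by Guruswami, H{\aa}stad, and Sudan~\cite{GHS02} and for $k=3$ by Dinur, Regev, and Smyth~\cite{DRS05}. With $(\log n)^{\Omega(1)}$ colors, the case $k=4$ was proved quasi-$\NP$-hard by Saket~\cite{Saket14} and $\NP$-hard by Bhangale~\cite{Bhangale18}, and the case $k=3$ was recently proved quasi-$\NP$-hard~\cite{BKR26}. Guruswami et al.~\cite{GHHSV17} used low-degree codes to pass the polylogarithmic range for $k=8$. Khot and Saket~\cite{KS14} then proved quasi-$\NP$-hardness with $2^{(\log n)^{\Omega(1)}}$ colors for $k=12$. Varma~\cite{Varma14} lowered the uniformity to $8$, and Huang~\cite{Huang15} obtained $2^{(\log n)^{1/10-o(1)}}$ colors. Through~\eqref{eq:chi}, the last result gives hardness only for $\Gap_8((\log n)^{1/10-o(1)})$.

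The strongest earlier result that we know for the orthogonality dimension of hypergraphs is due to Haviv, who analyzed the reduction of~\cite{Bhangale18} directly for vectors.

\begin{theorem}[\cite{Haviv19}]\label{thm:Haviv}
Fix $k\ge4$. The problem $\Gap_k(\log^\delta n)$ is $\NP$-hard for some $\delta>0$. If $\NP\nsubseteq\DTIME(n^{O(\log\log n)})$, then for every $c>0$ the problem $\Gap_k(c\log n/\log\log n)$ has no polynomial time algorithm.
\end{theorem}

\subsection{Our Contribution}

Our main result gives almost polynomial gaps for constant uniformity.

\begin{theorem}\label{thm:main}
Let $k$ and $L\ge1$ be fixed integers.
\begin{enumerate}
\item\label{itm:NP} If $L\ge2$ and $k\ge4L+12$, then $\Gap_k\big(2^{c(\log n)^{1-1/L}}\big)$ is $\NP$-hard for some $c>0$.
\item\label{itm:QP} Assume that $\NP\nsubseteq\DTIME(2^{\poly(\log n)})$. If $k\ge12$, then for every $\eps>0$ the problem $\Gap_k\big(2^{(\log n)^{1-\eps}}\big)$ has no polynomial time algorithm.
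\item\label{itm:SE} Assume that $3$-SAT is not in $\DTIME(2^{n^\gamma})$ for some $\gamma>0$. If $k\ge4L+12$, then $\Gap_k\big(n^{1/(\log\log n)^{3/L}}\big)$ has no polynomial time algorithm.
\end{enumerate}
\end{theorem}

A second reduction gives a super-polylogarithmic gap for every uniformity covered by Theorem~\ref{thm:Haviv}.

\begin{theorem}\label{thm:four}
There is a constant $\delta>0$ such that if $\NP\nsubseteq\DTIME(2^{\poly(\log n)})$, then for every $k\ge4$ the problem $\Gap_k\big(2^{(\log n)^\delta}\big)$ has no polynomial time algorithm.
\end{theorem}

The statement one would most like to have is the $\NP$-hardness of $\Gap_k(n^{\delta})$, and we do not prove it. By Theorem~\ref{thm:reduction}, it would follow for some $k$ from a version of the sliding scale conjecture~\cite{BGLR93} in which every test is a disjunction of two affine systems. Our $\NP$-hardness result starts at $k=20$, and our methods say nothing about $k=3$.

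\subsection{Overview of Proofs}

\paragraph{Lower bounds on the orthogonality dimension.}
Soundness proofs for coloring usually examine one large color class. An orthogonal representation need not contain any large set of pairwise non-orthogonal vectors, so we instead estimate the expectation of $\prod_{i<j}\langle u_{z_i},u_{z_j}\rangle^2$ for a random tuple of vertices $(z_1,\ldots,z_k)$. For unit vectors, this product is $1$ on constant tuples and $0$ on hyperedges. We show that if some entries of a random tuple are replaced by a conditionally independent copy, then the expectation is at worst squared and divided by a power of the dimension (Lemma~\ref{lemma:resample}). To prove a lower bound, it is then enough to find a tuple that arises from a constant tuple by a few such steps and that product functions cannot tell from a random hyperedge. The latter property is proved by Fourier analysis, in the manner of H{\aa}stad~\cite{Hastad01}.

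\paragraph{Almost polynomial gaps.}
The reduction of~\cite{KS14} encodes an $s$-bit label by a table of size $2^{\Theta(s^2)}$. We use tables of size $2^{O(s)}$, which suffice if every constraint is a disjunction of two affine systems. To prove hardness for such constraints, we start, as in~\cite{KS14}, with an affine space of matrices that either contains a matrix $Y=xx^T$ or contains only matrices of large rank (see also~\cite{GRT26}). In the first case there is a known vector $b_0$ such that for every $b$, either $Yb=0$ or $Y(b+b_0)=0$. In the second case both conditions fail for almost every $b$. Each condition is linear in $Y$, and we verify it with a constant number of queries and only affine tests, using the degree reduction method of Dinur et al.~\cite{DFKRS11}.

\paragraph{Uniformity four.}
Here we use the four-query pattern of~\cite{Hastad01,Saket14}, with the product noise of~\cite{DG13,GHHSV17}, on polynomials of degree three. A random function $b$ splits the labels into two parts. One pair of vertices is forced to differ on the first part, and another pair on the second. We compare this test with the one in which both pairs use the same part, and the latter arises from a constant tuple in three resampling steps. The two tests differ only in Fourier terms from which we can read off strategies for a repeated two-prover game.

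\subsection{Outline}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:resample} proves our criterion for large orthogonality dimension. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. These two sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, probability spaces are finite, and the degree of a polynomial is its total degree. The following result allows us to increase the uniformity.

\begin{theorem}[{\cite[Corollary~3.6]{Haviv19}}]\label{thm:uniformity}
For constants $k'\ge k\ge2$, a $k$-uniform hypergraph can be transformed in polynomial time into a $k'$-uniform hypergraph with the same orthogonality dimension.
\end{theorem}

\subsection{Label Cover}

A {\em Label Cover} instance $\calL$ consists of a bipartite graph with sides $U$ and $V$, a range $[R]$, and a map $\pi_e:[R]\to[R]$ for each edge $e$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of its endpoint in $U$ to the label of its endpoint in $V$. We write $\val(\calL)$ for the largest fraction of edges that a labeling can satisfy.

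\begin{theorem}\label{thm:LC}
A $3$-SAT formula of size $n$ can be reduced to a Label Cover instance, whose value is $1$ if the formula is satisfiable and at most $\sigma$ otherwise, in each of the following settings.
\begin{enumerate}
\item {\rm\cite{AS98,ALMSS98,Raz98}} For any $\sigma=\sigma(n)\in(0,1/2)$, in time $n^{O(\log(1/\sigma))}$ and with $2\le R\le\sigma^{-O(1)}$.
\item {\rm\cite{DS14}} For $\sigma=1/\log^c n$, where $c>0$ is any constant, in polynomial time.
\end{enumerate}
\end{theorem}

\noindent
The instances of~\cite{DS14} may have weights, parallel edges, and partial maps. We use them only through Lemma~\ref{lemma:rank}, whose proof is unaffected by these features.

\begin{theorem}[\cite{Raz98,Holenstein09}]\label{thm:Raz}
If a two-prover game with $R$-bit answers has value at most $3/4$, then its $J$-fold parallel repetition has value at most $2^{-\Omega(J/R)}$.
\end{theorem}

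\subsection{Fourier Analysis}

A real function $\psi$ on a finite $\F_2$-vector space $T$ has an expansion $\psi(d)=\sum_{\beta\in T^*}\widehat\psi(\beta)(-1)^{\beta(d)}$, where $T^*$ is the dual space. If $f,f':T\to[-1,1]$ and $\psi(d)=\E_x[f(x)f'(x+d)]$, then $\widehat\psi=\widehat f\cdot\widehat{f'}$, so Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:l1}
\sum_\beta|\widehat\psi(\beta)|\le1.
\end{equation}
This bound is preserved when functions are averaged or restricted to a subspace. When we sample $\beta$ with probability $|\widehat\psi(\beta)|$, any missing probability goes to an arbitrary value.

\subsection{Low-Degree Testing}

Let $\F$ be a field of size $q$. A {\em lines table of degree $\Delta$} assigns to every line $\lambda$ in $\F^h$ a polynomial $p_\lambda$ of degree at most $\Delta$ on that line. In the next two statements, $\lambda$ is a uniform line and $y$ is a uniform point on it.

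\begin{theorem}[\cite{HKSS23}]\label{thm:LDT}
There is an absolute constant $\tau>0$ with the following property. If $\eps>(\Delta/q)^\tau$, and a function $f:\F^h\to\F$ and a lines table of degree $\Delta$ satisfy $\Pr[p_\lambda(y)=f(y)]\ge2\eps$, then some polynomial of degree at most $\Delta$ agrees with $f$ on at least an $\eps$ fraction of $\F^h$.
\end{theorem}

We need the standard list-decoding form of this theorem.

\begin{lemma}\label{lemma:list}
Let $1\le\Delta\le\sqrt q$ be an integer, let $\eta\ge2q^{-1/4}$, and let $f:\F^h\to\F$. Let $\Lambda$ be the set of polynomials of degree at most $\Delta$ that agree with $f$ on at least an $\eta$ fraction of the points. Call $y$ {\em explained} if $Q(y)=f(y)$ for some $Q\in\Lambda$.
\begin{enumerate}
\item $|\Lambda|\le2/\eta$.
\item If also $\eta\ge q^{-\tau/2}$, then for every lines table of degree $\Delta$, the probability that $p_\lambda(y)=f(y)$ and $y$ is not explained is less than $4\eta$.
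\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta\le1$. Two members of $\Lambda$ agree on at most a $\Delta/q\le\eta^2/4$ fraction of the points. If $\Lambda$ had $r=\lfloor2/\eta\rfloor+1$ distinct members, then inclusion--exclusion would give $1\ge r\eta-\binom r2\eta^2/4>2-3/4$, which is false.

Suppose that the second item fails. Let $f'(y)=y_1^{\Delta+1}$ at explained points and $f'(y)=f(y)$ elsewhere. Theorem~\ref{thm:LDT} with $\eps=2\eta$ gives a polynomial $Q$ of degree at most $\Delta$ that agrees with $f'$ on at least a $2\eta$ fraction of the points. It agrees with $y_1^{\Delta+1}$ on at most a $(\Delta+1)/q\le\eta$ fraction. Hence $Q$ agrees with $f$ on a set of unexplained points of density at least $\eta$. But then $Q\in\Lambda$, so those points are explained, a contradiction.
\end{proof}

\section{The Resampling Lemma}\label{sec:resample}

Let $\bz=(z_1,\ldots,z_k)$ be a random tuple of vertices, let $S\subseteq[k]$, and let $Z$ be any random variable on the same probability space. To {\em resample the positions $S$ given $Z$} means to replace $\bz_S=(z_i)_{i\in S}$ by a sample from its conditional distribution given $Z$, drawn independently of everything else given $Z$. A random tuple is {\em constant} if all its entries equal one random vertex.

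Given a unit vector $u_z\in\R^t$ for every vertex $z$, put
\[
\Phi(z_1,\ldots,z_k)=\prod_{i<j}\langle u_{z_i},u_{z_j}\rangle\qquad\text{and}\qquad w(\bz)=\E[\Phi(\bz)^2].
\]

\begin{lemma}\label{lemma:resample}
If $\bz'$ is obtained from $\bz$ by one resampling step, then $w(\bz')\ge w(\bz)^2/t^{k^2}$.
\end{lemma}

\begin{proof}
Let $a=\bigotimes_{i\in S}u_{z_i}^{\otimes(k-1)}$, a vector of dimension at most $t^{k^2}$. Expanding the inner products shows that $\Phi(\bz)=\langle a,b\rangle$, where the vector $b$ depends only on the entries outside $S$. Let $\Sigma=\E[aa^T\mid Z]$, and let $\Sigma^+$ be its pseudoinverse. With probability $1$ the vector $a$ lies in the range of $\Sigma$, and therefore
\[
|\langle a,b\rangle|\le(a^T\Sigma^+a)^{1/2}\,(b^T\Sigma b)^{1/2}.
\]
We have $\E[a^T\Sigma^+a]=\E[\rank\Sigma]\le t^{k^2}$. The resampled copy of $a$ is independent of $b$ given $Z$, so $\E[b^T\Sigma b]=w(\bz')$. Since $|\Phi|\le1$, the Cauchy--Schwarz inequality yields
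\[
w(\bz)\le\E|\Phi(\bz)|\le\big(t^{k^2}\cdot w(\bz')\big)^{1/2}.\qedhere
\]
\end{proof}

Both of our soundness proofs apply the following criterion.

\begin{lemma}\label{lemma:criterion}
Let $H$ be a $k$-uniform hypergraph, let $\sigma>0$, and let $\bz$ and $\bz'$ be random $k$-tuples of its vertices such that
\begin{enumerate}
\item[(a)] the entries of $\bz$ form a hyperedge with probability at least $1-\sigma$,
\item[(b)] $\bz'$ is obtained from a constant tuple by $j$ resampling steps, and
\item[(c)] $\big|\E\prod_if_i(z_i)-\E\prod_if_i(z'_i)\big|\le\sigma$ for all functions $f_1,\ldots,f_k:V(H)\to[-1,1]$.
\end{enumerate}
Then $\od(H)\ge(2\sigma)^{-1/(k^22^j)}$.
\end{lemma}

\begin{proof}
Take an orthogonal representation of $H$ by unit vectors in $\R^t$. The function $\Phi$ vanishes on hyperedges, so (a) gives $w(\bz)\le\sigma$. Written in coordinates, $\Phi^2$ is a sum of at most $t^{k^2}$ terms of the form $\prod_if_i(z_i)$ with $|f_i|\le1$. By (c), $w(\bz')\le\sigma+t^{k^2}\sigma\le2\sigma t^{k^2}$. On the other hand, a constant tuple has $w=1$, so (b) and Lemma~\ref{lemma:resample} give $w(\bz')\ge t^{-k^2(2^j-1)}$. Comparing the two bounds proves the lemma.
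\end{proof}

\section{Almost Polynomial Gaps}\label{sec:main}

The proof of Theorem~\ref{thm:main} passes through the following constraint satisfaction problem.

\begin{definition}
A {\em paired affine system} of arity $D$ and width $s$ has variables that range over $\F_2^s$ and are partitioned into $D$ classes. A {\em constraint} is a system of affine equations over $\F_2$ in the bits of $D$ variables, one from each class. The paired system is specified by a multiset $\calP$ of ordered pairs of constraints. It is {\em satisfiable} if some assignment satisfies at least one constraint of every pair. It is {\em $\sigma$-sound} if every assignment satisfies at most a $\sigma$ fraction of the $2|\calP|$ constraints.
\end{definition}

\subsection{From Paired Affine Systems to Hypergraphs}

\begin{theorem}\label{thm:reduction}
For every $D$ there is a constant $c>0$ such that the following holds. Given a paired affine system of arity $D$ and width $s$ and an integer $m$, one can construct a $4D$-uniform hypergraph $H$ on $|\calP|\cdot2^{2D(s+m+1)}$ vertices, in time polynomial in this number and the input size. If the system is satisfiable then $\od(H)\le2$. If it is $\sigma$-sound, where $\sigma\ge2^{-m}$, then $\od(H)\ge\Omega(\sigma^{-c})$.
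\end{theorem}

\paragraph{The reduction.}
Append $m$ padding bits to every variable, and let every constraint require that the padding bits of its variables be zero. This preserves satisfiability and soundness. Put $\Gamma=\F_2\times\F_2^{s+m}$, with the standard inner product. For a constraint $e$ with equations $\sum_{j=1}^DM_j\alpha_j=y$, define the linear space
\[
C_e=\Big\{\big((\theta,\alpha_1),\ldots,(\theta,\alpha_D)\big)\in\Gamma^D\ \Big|\ \theta\in\F_2,\ \sum_jM_j\alpha_j=\theta y\Big\}.
\]
Its elements with $\theta=1$ correspond to the assignments that satisfy $e$. Let $\omega\in\Gamma^D$ be the first unit vector, so that $\langle\omega,\beta\rangle=\theta$ for $\beta\in C_e$.

For $p=(e,e')\in\calP$, let $v_1(p),\ldots,v_D(p)$ be the variables of $e$, and let $v_{D+1}(p),\ldots,v_{2D}(p)$ be those of $e'$, each listed by class. The vertex set of $H$ is $\calP\times\Gamma^{2D}$. For $d\in\Gamma$, let $d^{[j]}\in\Gamma^{2D}$ have $d$ in block $j$ and zeros elsewhere. Define a random $4D$-tuple $\bz$ by the following uniform and independent choices.
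\begin{enumerate}
\item Choose $p=(e,e')\in\calP$.
\item Choose $(d_1,\ldots,d_D)\in\omega+C_e^\perp$ and $(d_{D+1},\ldots,d_{2D})\in\omega+C_{e'}^\perp$.
\item For every $j\in[2D]$, choose $p_j\in\calP$ subject to $v_j(p_j)=v_j(p)$, choose $x_j\in\Gamma^{2D}$, and put
\[
z_{2j-1}=(p_j,x_j),\qquad z_{2j}=(p_j,x_j+d_j^{[j]}).
\]
\end{enumerate}
The hyperedges of $H$ are the outcomes of $\bz$ that consist of $4D$ distinct vertices. Theorem~\ref{thm:reduction} follows from the next two propositions.

\begin{proposition}[Completeness]
If the system is satisfiable then $\od(H)\le2$.
\end{proposition}

\begin{proof}
Let $\alpha$ satisfy a constraint of every pair, and write $\bar\alpha(v)=(1,\alpha(v))\in\Gamma$. Give the vertex $(p,x)$ the color
\[
\big\langle x,\big(\bar\alpha(v_1(p)),\ldots,\bar\alpha(v_{2D}(p))\big)\big\rangle\in\F_2 .
\]
In an outcome of $\bz$, the colors of $z_{2j-1}$ and $z_{2j}$ differ by $\langle d_j,\bar\alpha(v_j(p))\rangle$. If $\alpha$ satisfies $e$, then these differences sum to $1$ over $j\le D$. If it satisfies $e'$, they sum to $1$ over $j>D$. So no hyperedge is monochromatic, and $\od(H)\le\chi(H)\le2$.
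\end{proof}

\begin{proposition}[Soundness]
If the system is $\sigma$-sound, where $\sigma\ge2^{-m}$, then $\od(H)\ge\Omega(\sigma^{-c})$ for a constant $c=c(D)>0$.
\end{proposition}

\begin{proof}
Define $\bz'$ like $\bz$, with each coset $\omega+C^\perp$ in Step~2 replaced by the linear space $\{0,\omega\}+C^\perp$. We verify the conditions of Lemma~\ref{lemma:criterion} with error $O(\sigma)$.

(a) The spaces $C_e^\perp$ and $C_{e'}^\perp$ contain all vectors supported on padding bits, so $\Pr[d_j=0]\le2^{-m}$. Since the $x_j$ are uniform and independent, any two entries of $\bz$ coincide with probability at most $2^{-m}\le\sigma$.

(b) Start from the constant tuple with entries $(p,x)$, where $p$ and $x$ are uniform. For $j=1,\ldots,2D$, resample the positions $\{2j-1,2j\}$ given $v_j(p)$. Both positions then hold $(p_j,x_j)$, distributed as in Step~3. For fixed $p$, the tuples $(d_j^{[j]})_j$ allowed in the definition of $\bz'$ form a linear space. Resample all the even positions together, given $p$, all the $p_j$, and the coset of $(x_j)_j$ modulo this space. Under this conditioning $(x_j)_j$ is uniform on the coset, so the result is $\bz'$. We have used $2D+1$ steps.

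(c) Fix $f_1,\ldots,f_{4D}$. For $j\in[2D]$, a variable $v$ of the form $v_j(p)$, and $d\in\Gamma$, put
\[
\psi_{j,v}(d)=\E_{p',x}\big[f_{2j-1}(p',x)\,f_{2j}(p',x+d^{[j]})\ \big|\ v_j(p')=v\big].
\]
These functions satisfy~\eqref{eq:l1}. For $p=(e,e')$ and $\theta\in\{0,1\}$, let
\[
A_\theta(p)=\sum_{\beta\in C_e:\ \langle\omega,\beta\rangle=\theta}\ \prod_{j=1}^D\widehat\psi_{j,v_j(p)}(\beta_j),
\]
and define $A'_\theta(p)$ in the same way from $e'$ and the indices $j>D$. Expanding the functions $\psi_{j,v}$ and averaging over the $d_j$ gives
\[
\E\prod_if_i(z_i)=\E_p\big[(A_0-A_1)(A'_0-A'_1)\big],\qquad\E\prod_if_i(z'_i)=\E_p[A_0A'_0].
\]
By~\eqref{eq:l1}, $|A_0|+|A_1|\le1$ and $|A'_0|+|A'_1|\le1$. So the two expectations differ by at most $\E|A_1|+\E|A'_1|$.

Let every variable $v$ of class $j$ independently take the value $\alpha$ with probability $|\widehat\psi_{j,v}(1,\alpha)|$, and an arbitrary value with the remaining probability or if $\psi_{j,v}$ is undefined. The first constraint of $p$ is then satisfied with probability at least $|A_1(p)|$. First constraints make up half of all the constraints, so $\E|A_1|\le2\sigma$. In the same way $\E|A'_1|\le2\sigma$, which proves (c).
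\end{proof}

\subsection{From Label Cover to Paired Affine Systems}

\begin{theorem}\label{thm:paired}
Fix an integer $L\ge1$. Let $\calL$ be a Label Cover instance of size at most $2^\ell$, where $\ell$ is sufficiently large, and let $m\ge\max(\ell^{1/2},\ell^{1-1/L})$ be an integer. One can construct in time $2^{O(m\ell^{1/L})}$ a paired affine system of arity $L+3$ and width $O(m\ell^{1/L})$ that is satisfiable if $\val(\calL)=1$ and $2^{-\Omega(m)}$-sound if $\val(\calL)<1/m^2$.

For $m\ge\ell^{1/2}$, the same holds with arity $3$, width $m\ell^{O(1)}$, and time $2^{m\ell^{O(1)}}$.
\end{theorem}

Throughout this subsection, $\F$ is the field of size $q=2^m$, $g=\lceil\ell^{1/L}\rceil$, and implied constants may depend on $L$. Note that $\ell/g\le m$ and $\log g=o(m)$ as $\ell\to\infty$.

\subsubsection{A Rank Gap}

Let $I=(U\cup V)\times[R]$, let $Y$ be an $I\times I$ matrix of unknowns, and denote its diagonal entries by $y_{v,a}$. Let $\calE$ be the following system of equations, with coefficients in $\F_2$:
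\begin{itemize}
\item for every vertex $v$, $\sum_ay_{v,a}=1$, and $Y_{(v,a),(v,a')}=0$ for all $a\ne a'$;
\item for every edge $e=(u,v)$ and label $a'$, $y_{v,a'}=\sum_{a\in\pi_e^{-1}(a')}y_{u,a}$.
\end{itemize}
The equations on the diagonal are the linearization of Label Cover from~\cite{ABSS97}.

By~\cite{NN93}, one can construct in time $\poly(|I|,q)$ a multiset $B_0\subseteq\F_2^I$ on which every nontrivial character has average at most $1/q$ in absolute value. Let $b_0$ be the indicator vector of $\{v_0\}\times[R]$ for one fixed vertex $v_0$, and let $B$ be the disjoint union of $B_0$ and $B_0+b_0$. The same bound on characters holds for $B$. We call the members of $B$ {\em tags}.

\begin{lemma}\label{lemma:rank}
If $x\in\F_2^I$ is the indicator vector of a labeling that satisfies all the edges, then $Y=xx^T$ solves $\calE$ and $\langle x,b_0\rangle=1$. If $\val(\calL)<1/m^2$, then every solution $Y$ of $\calE$ over $\F$ has $\Pr_{b\in B}[Yb=0]\le2/q$.
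\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, put $S_v=\{a\mid y_{v,a}\ne0\}$. These sets are nonempty, and $|S_v|\le\rank Y$ because the block of $Y$ indexed by $v$ is diagonal. For an edge $e=(u,v)$, every member of $S_v$ has a preimage under $\pi_e$ in $S_u$. So labels chosen at random from these sets satisfy each edge with probability at least $1/(\rank Y)^2$, and hence $\rank Y>m$.

Vectors in $\F_2^I$ that are independent over $\F_2$ are independent over $\F$. Thus $\{b\in\F_2^I\mid Yb=0\}$ is a subspace of codimension larger than $m$. Its indicator function is the average of at least $q$ distinct characters, only one of which is trivial. Its mean on $B$ is therefore at most $2/q$.
\end{proof}

\subsubsection{Constraints on Polynomials}

We next check the conditions ``$Y$ solves $\calE$ and $Yb=0$'' by local affine tests, which are built in stages. A {\em stage $j$ system} has variables whose values are polynomials over $\F$, and $j+1$ classes of scalar variables with values in $\F$. Each constraint reads one polynomial variable at $j+6$ specified points and one scalar from each class, and imposes affine equations over $\F$ on these values. Each constraint carries a tag, and all tags are carried by equally many constraints. We say that the system is
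\begin{itemize}
\item {\em $d$-complete} if, for every $x$ as in Lemma~\ref{lemma:rank}, some assignment with polynomials of degree at most $d$ satisfies all the constraints whose tag $b$ has $\langle x,b\rangle=0$;
\item {\em $(\Delta,\sigma)$-sound} if, in case $\val(\calL)<1/m^2$, every assignment with polynomials of degree at most $\Delta$ satisfies at most a $\sigma$ fraction of the constraints.
\end{itemize}

Stage $0$ uses the vanishing test of Ben-Sasson and Sudan~\cite{BS08}, with its auxiliary polynomials merged into one as in~\cite{ABSSW25}.

\begin{lemma}\label{lemma:stage0}
One can construct in time $q^{O(g)}$ a stage $0$ system, with polynomials in $O(g)$ indeterminates, that is $d_0$-complete and $(\sqrt q,q^{-1/5})$-sound, where
\[
\log d_0\le\frac{\ell}{10g}+O(\log g)\le\frac m9 .
\]
\end{lemma}

\begin{proof}
For a tag $b$, add to $\calE$ the equations $Yb=0$, omitting trivial ones. Replace each equation $y_1+\cdots+y_r=c$, using new unknowns $p_0,\ldots,p_r$, by
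\[
p_0+p_0+p_0=0,\qquad p_{i-1}+y_i+p_i=0\quad(i\in[r]),\qquad p_r+p_r+p_r=c .
\]
The resulting system $\calE_b$ has size $2^{O(\ell)}$. Each of its equations is specified by a triple of unknowns and a constant, and no triple occurs twice.

Let $K\subseteq\F$ contain $0$ and $1$ and have size $2^{\lceil\ell/(10g)\rceil}$. For a suitable $h=O(g)$, identify the unknowns of $\calE_b$ with distinct points of $K^h$. The entries of $Y$ receive points with last coordinate $0$, the same for all $b$, and the new unknowns receive points with last coordinate $1$. Let $M_b$ and $N_b$ be the polynomials in $X=(\alpha_1,\alpha_2,\alpha_3)\in(\F^h)^3$, of degree less than $|K|$ in each indeterminate, that take the following values on $K^{3h}$. On the triple of an equation, $M_b=1$ and $N_b$ is the constant of the equation. Elsewhere both are $0$. Finally, put $Z_i(X)=\prod_{a\in K}(X_i-a)$ for $i\in[3h]$, and $Z=(Z_1,\ldots,Z_{3h})$.

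The system has a polynomial variable $W_b(X,T)$ in $3h+3h$ indeterminates for every tag $b$, and a scalar $f(\xi)$ for every $\xi\in\F^{h-1}$. Write $P_b(\alpha)=W_b((\alpha,0,0),0)$. For all $b$, $X$, and $\xi$, there is a constraint with tag $b$ that consists of the two equations
\begin{align}
M_b(X)\big(P_b(\alpha_1)+P_b(\alpha_2)+P_b(\alpha_3)\big)+N_b(X)&=W_b(X,Z(X))+W_b(X,0),\label{eq:zero}\\
P_b(\xi,0)&=f(\xi).\label{eq:shared}
\end{align}
It reads $W_b$ at six points.

For completeness, let $Y=xx^T$, and let $b$ satisfy $\langle x,b\rangle=0$. Then $Y$ extends to a solution of $\calE_b$. Let $P_b$ be the polynomial of degree less than $|K|$ in each indeterminate that interpolates this solution and vanishes on the unused points of $K^h$. Its restriction $P_b(\cdot,0)$ does not depend on $b$, and we take it as $f$. The left side of~\eqref{eq:zero} has degree at most $d_0=4h|K|$ and vanishes on $K^{3h}$. Division by the $Z_i$ writes it as $\sum_iZ_iQ_i$ with $\deg Q_i<d_0$. Then $W_b=P_b(\alpha_1)+\sum_iT_iQ_i(X)$ satisfies all the constraints with tag $b$.

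For soundness, fix an assignment of degree at most $\sqrt q$. Put $\eta=2q^{-1/4}$, and let $\Lambda$ be the list of Lemma~\ref{lemma:list} for $f$ and $\Delta=\lfloor\sqrt q\rfloor$, so that $|\Lambda|\le q^{1/4}$. The values of each $Q\in\Lambda$ on $K^{h-1}$ define a matrix $Y_Q$. Suppose that more than an $\eta$ fraction of the constraints with tag $b$ are satisfied. Both sides of~\eqref{eq:zero} have degree at most $q^{2/3}$ in $X$, so they are equal as polynomials by the Schwartz--Zippel lemma. The right side vanishes on $K^{3h}$, so the values of $P_b$ on $K^h$ solve $\calE_b$. By~\eqref{eq:shared}, $P_b(\cdot,0)$ is some $Q\in\Lambda$. Thus $Y_Q$ solves $\calE$ and $Y_Qb=0$. By Lemma~\ref{lemma:rank}, the fraction of such tags is at most $2|\Lambda|/q$. The fraction of satisfied constraints is therefore at most $\eta+2q^{-3/4}\le q^{-1/5}$.
\end{proof}

The next lemma replaces each polynomial by its restrictions to affine spaces of constant dimension, at the cost of one more query. It follows the composition method of~\cite{DFKRS11} (see also~\cite{DHK15}). We give the proof because we need the tests to remain affine and to keep their tags.

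\begin{lemma}\label{lemma:compose}
Let $j$ be a constant. Suppose that a stage $j$ system with polynomials in $\nu$ indeterminates is $d$-complete and $(\Delta,\sigma)$-sound, where $\Delta\le\sqrt q$ and $\sigma=q^{-\Omega(1)}$. Let $\phi:\F^\nu\to\F^{\nu'}$ be a polynomial map of degree at most $\kappa$, where $1\le\kappa\le\Delta$, such that every polynomial of degree at most $d$ has the form $Q\circ\phi$ with $\deg Q\le d'$. Then one can construct a stage $j+1$ system, larger by a factor of $q^{O(\nu')}$ and with polynomials in $j+7$ indeterminates, that is $d'$-complete and $(\Delta/\kappa,q^{-\Omega(1)})$-sound.
\end{lemma}

\begin{proof}
Keep the old scalars. For every old polynomial variable $v$ and every $y\in\F^{\nu'}$, introduce a scalar $f_v(y)$. These scalars form the new class.

Put $a=j+6$, and consider an old constraint $e$ that reads $v$ at the points $\xi_1,\ldots,\xi_a$. For all $w,w'\in\F^{\nu'}$ with $w'\ne0$, introduce a polynomial variable $P=P_{e,w,w'}$ in $a+1$ indeterminates, and define the affine map
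\[
\Psi(\mu)=w+\sum_{i=1}^a\mu_i\big(\phi(\xi_i)-w\big)+\mu_{a+1}w' .
\]
For $i\le a$, it sends the $i$th unit vector to $\phi(\xi_i)$. For every $\mu\in\F^{a+1}$, create a constraint with the tag of $e$. It requires that $P(\mu)=f_v(\Psi(\mu))$, and that the equations of $e$ hold when the value of $v$ at $\xi_i$ is replaced by the value of $P$ at the $i$th unit vector. This constraint reads $P$ at $j+7$ points.

For completeness, write the polynomial assigned to $v$ as $Q_v\circ\phi$ with $\deg Q_v\le d'$, and take $f_v=Q_v$ and $P=Q_v\circ\Psi$.

For soundness, fix an assignment of degree at most $\Delta'=\lfloor\Delta/\kappa\rfloor$. Put $\eta=\max(\sqrt\sigma,2q^{-1/4},q^{-\tau/2})$, and let $\Lambda_v$ be the list of Lemma~\ref{lemma:list} for $f_v$, $\Delta'$, and $\eta$. If a random constraint $(e,w,w',\mu)$ is satisfied, then one of the following four events occurs.
\begin{enumerate}
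\item $\mu_1+\cdots+\mu_a=1$. This has probability $1/q$.
\item The first event fails, $P(\mu)=f_v(\Psi(\mu))$, and $\Psi(\mu)$ is not explained. Fix $e$ and $\mu_1,\ldots,\mu_a$. The coefficient of $w$ in $\Psi(\mu)$ is nonzero, so as $\mu_{a+1}$ varies, $\Psi(\mu)$ traces a uniformly random line. Given $w$ and $w'$, the value $P(\mu)$ is a polynomial of degree at most $\Delta'$ on this line. Apply Lemma~\ref{lemma:list} to the lines table that agrees with $f_v$ on as many unexplained points as possible. It shows that this event has probability at most $4\eta$.
\item Some $Q\in\Lambda_v$ has $P(\mu)=Q(\Psi(\mu))$ although $P\ne Q\circ\Psi$. Since $\mu$ is independent of $P$ and $\Psi$, this has probability at most $(2/\eta)\cdot\Delta'/q\le\eta/2$.
\item For some $Q\in\Lambda_v$, the constraint $e$ is satisfied by $Q\circ\phi$ and the old scalars. The polynomials $Q\circ\phi$ have degree at most $\Delta$. Choosing a random member of every nonempty list and using the soundness of the old system shows that this event has probability at most $2\sigma/\eta\le2\eta$.
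\end{enumerate}
The total is at most $7\eta=q^{-\Omega(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paired}]
Apply Lemma~\ref{lemma:compose} to the system of Lemma~\ref{lemma:stage0}, with $\phi$ the identity. This gives a stage $1$ system that is $d_1$-complete for $d_1=d_0$ and $(\sqrt q,q^{-\Omega(1)})$-sound.

Now let $1\le j\le L$. The polynomials of stage $j$ have $\nu=j+6$ indeterminates. Let $r\ge2$ be the least integer with $r^g>d_j$, and let $g'\le g$ be the least integer with $r^{g'}>d_j$. Define
\[
\phi(\xi)=\big(\xi_i^{\,r^l}\big)_{i\in[\nu],\ 0\le l<g'} .
\]
This map has degree $r^{g'-1}\le d_j$. Writing exponents in base $r$ expresses every polynomial of degree at most $d_j$ as $Q\circ\phi$, where $Q$ has degree at most
\[
d_{j+1}=\nu g'(r-1)\le\nu g\cdot d_j^{1/g}.
\]
We obtain stage $j+1$ by applying Lemma~\ref{lemma:compose} with this map.

By induction, $\log d_j\le\ell/(10g^j)+O(\log g)$. In particular $d_1\le q^{1/9}$ and $d_j=q^{o(1)}$ for $j\ge2$. So the degree in the soundness guarantee always remains at least $\sqrt q/(d_1\cdots d_L)\ge q^{1/3}$. This exceeds every $d_j$, and each application of the lemma is valid. Since $g^L\ge\ell$, we have $\log d_L=O(\log g)<g$. The last step therefore has $r=2$ and $g'=O(\log g)$, so that $d_{L+1}=O(\log g)$.

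In the stage $L+1$ system, represent each polynomial variable by the coefficients of a polynomial of degree at most $d_{L+1}$. This takes $m(\log g)^{O(1)}=O(mg)$ bits. Extend the scalars by unused bits to the same width. Evaluation at a fixed point is linear in the coefficients, so every constraint is affine over $\F_2$. It involves one variable from each of $L+3$ classes. For each $b\in B_0$, match the constraints with tag $b$ arbitrarily with those with tag $b+b_0$, and let $\calP$ consist of the matched pairs. If $\val(\calL)=1$, then $\langle x,b_0\rangle=1$, so one tag of each pair is orthogonal to $x$, and the paired system is satisfiable. If $\val(\calL)<1/m^2$, it is $q^{-\Omega(1)}$-sound. The construction takes time $q^{O(g)}$.

For arity $3$, take $L=1$ and use the stage $1$ system instead. Its polynomials have seven indeterminates and degree $d_1=\ell^{O(1)}$, so they take $m\ell^{O(1)}$ bits.
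\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Given a $3$-SAT formula of size $n$, apply Theorems~\ref{thm:LC},~\ref{thm:paired},~\ref{thm:reduction}, and~\ref{thm:uniformity} in this order, with Label Cover soundness below $1/m^2$. We obtain a $k$-uniform hypergraph $H$ such that $\od(H)\le2$ if the formula is satisfiable and $\od(H)\ge2^{\Omega(m)}$ otherwise. Its number of vertices $N$ and the running time are at most $2^{O(m\ell^{1/L})}$ if $k\ge4L+12$, and at most $2^{m\ell^{O(1)}}$ if $k\ge12$. We may assume that $N\ge2^m$, by adding isolated vertices. It remains to choose the parameters.

For Item~\ref{itm:NP}, use the second part of Theorem~\ref{thm:LC} with $\sigma=1/\log^3n$, and take $\ell=\Theta(\log n)$ and $m=\lceil\ell^{1-1/L}\rceil$. The reduction runs in polynomial time, and $m=\Omega((\log N)^{1-1/L})$.

For Item~\ref{itm:QP}, take $m=\lceil\log n\rceil^C$ for a large integer $C$, and use the second part of Theorem~\ref{thm:LC} with $\sigma=1/\log^{3C}n$ and $\ell=\Theta(\log n)$. The reduction runs in quasi-polynomial time, and $\log N\le(\log n)^{C+C_0}$ for an absolute constant $C_0$. If $C/(C+C_0)>1-\eps$, then the gap exceeds $2^{(\log N)^{1-\eps}}$ for large $n$.

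For Item~\ref{itm:SE}, take $m=\lceil n^{\gamma/2}\rceil$, and use the first part of Theorem~\ref{thm:LC} with $\sigma=1/m^3$ and $\ell=\Theta(\log^2n)$. Since $\log\log N\ge\log m=\Omega(\log n)$, we have $m=\Omega(\log N/(\log\log N)^{2/L})$. So the gap exceeds $N^{1/(\log\log N)^{3/L}}$ for large $n$. A polynomial time algorithm for this gap would decide $3$-SAT in time $2^{O(m\log^2n)}\le2^{n^\gamma}$.\qed

\section{Hypergraphs of Uniformity Four}\label{sec:four}

We now prove Theorem~\ref{thm:four}. Given a $3$-SAT formula of sufficiently large size $n$, put $\rho=\lceil\log n\rceil$. Let $\calL$ be the instance given by the first part of Theorem~\ref{thm:LC} for $\sigma=1/(2\rho^2)$. Its range is $R=\rho^{O(1)}$.

\subsection{A Game with Sparse Answers}

Consider the following two-prover game $G$. The referee chooses a random edge $e$ of $\calL$ and sends its endpoint in $U$ to the first prover. With probability $1/2$, the second prover receives the other endpoint, and we put $\pi=\pi_e$. Otherwise, the second prover receives the same vertex as the first, and $\pi$ is the identity. The provers answer with vectors $y,y'\in\F_2^R$. They win if $y'$ has at least one and at most $\rho$ nonzero entries, and
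\[
y'(a')=\sum_{a\in\pi^{-1}(a')}y(a)\qquad\text{for all }a'\in[R].
\]

\begin{claim}\label{claim:game}
If $\val(\calL)\le1/(2\rho^2)$ then the value of $G$ is at most $3/4$.
\end{claim}

\begin{proof}
Suppose that deterministic strategies win with probability above $3/4$. Then on more than half of the edges they win for both choices of the referee. On such an edge, the first prover's answer equals an accepted answer of the second prover, and so has at most $\rho$ nonzero entries. Label each vertex of $U$ by a random element of the support of the first prover's answer, and each vertex of $V$ by a random element of the support of the second prover's answer (arbitrarily if the support is empty). Each of the above edges is satisfied with probability at least $1/\rho^2$, so $\val(\calL)>1/(2\rho^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

\paragraph{The reduction.}
Put $J=(\rho R)^3$. For $i\in[J]$ and $a\in[R]$, let $\delta_{i,a}:[R]^J\to\F_2$ indicate that coordinate $i$ equals $a$. Let $T_j$ be the space of functions spanned by the products of $j$ such indicators. Since $\sum_a\delta_{i,a}=1$, we have $1\in T_1\subseteq T_2\subseteq T_3$. Also, $J\le\dim T_3\le(JR)^3$. A pair of questions $(u,v)$ in the $J$-fold repetition $G^J$ determines a coordinatewise map $\pi:[R]^J\to[R]^J$, and composition with $\pi$ maps each $T_j$ into itself.

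The vertex set of $H$ is $U^J\times T_3$. Choose a random question $v$ for the second prover in $G^J$. Given $v$, choose two independent questions $u,u'$ for the first prover, and let $\pi,\pi'$ be the corresponding maps. Choose $x,x'\in T_3$, $b\in T_2$, and $\eta,\eta'\in T_1$ uniformly and independently, and define $\bz$ by
\begin{align*}
z_1&=(u,x),&z_2&=\big(u,\ x+(1+b\eta)\circ\pi\big),\\
z_3&=(u',x'),&z_4&=\big(u',\ x'+(1+(1+b)\eta')\circ\pi'\big).
\end{align*}
The hyperedges of $H$ are the outcomes of $\bz$ that consist of four distinct vertices.

\begin{proposition}[Completeness]\label{prop:comp4}
If $\val(\calL)=1$ then $\od(H)\le2$.
\end{proposition}

\begin{proof}
A satisfying labeling gives every question $u$ or $v$ a tuple of labels $a_u$ or $a_v$ in $[R]^J$, and in every outcome $\pi(a_u)=\pi'(a_{u'})=a_v$. Give $(u,x)$ the color $x(a_u)$. If $b(a_v)=0$, then $z_1$ and $z_2$ have different colors. If $b(a_v)=1$, then $z_3$ and $z_4$ do. Hence $\od(H)\le\chi(H)\le2$.
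\end{proof}

\begin{proposition}[Soundness]\label{prop:sound4}
If $\val(\calL)\le1/(2\rho^2)$ then $\od(H)\ge2^{\Omega(\rho)}$.
\end{proposition}

\begin{proof}
Define $\bz'$ like $\bz$, with the fourth entry replaced by $(u',x'+(1+b\eta')\circ\pi')$. We verify the conditions of Lemma~\ref{lemma:criterion} with error $2^{1-\rho}$.

(a) The equality $z_1=z_2$ requires $\eta\circ\pi=1$. If the referee chose the identity in $i$ coordinates, then $\eta\circ\pi$ is uniform in a space of dimension at least $i$. So $\Pr[z_1=z_2]\le\E[2^{-i}]=(3/4)^J$, and the same bound holds for $z_3=z_4$. Any other two entries coincide with probability at most $2^{-J}$. The total is less than $2^{-\rho}$.

(b) Choose $v$, $u$, and $x$ as above, and start from the constant tuple with entries $(u,x)$. First resample the positions $\{2,4\}$ given $u$, $v$, and the coset $x+T_2\circ\pi$. Both positions then hold $(u,y)$, where we may write $y=x+(1+b)\circ\pi$ for an independent uniform $b\in T_2$.

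Given $u$, $v$, and $b$, the function $y$ is uniform in $T_3$. Resample the positions $\{2,4\}$ again, given $u$, $v$, $b$, and the coset $y+(bT_1)\circ\pi$. This adds $(b(1+\eta))\circ\pi$ to $y$, for an independent uniform $\eta\in T_1$. The tuple is now $(z_1,z_2,z_1,z_2)$. Resampling the positions $\{3,4\}$ given $v$ and $b$ turns it into $\bz'$.

(c) Fix $f_1,\ldots,f_4$, and for $d\in T_3$ put
\[
\psi_u(d)=\E_x[f_1(u,x)f_2(u,x+d)],\qquad\psi'_u(d)=\E_x[f_3(u,x)f_4(u,x+d)].
\]
These functions satisfy~\eqref{eq:l1}. Fix $v,u,u'$ and $\beta,\beta'\in T_3^*$. For $\eta\in T_1$, define $\gamma_\eta\in T_2^*$ by $\gamma_\eta(b)=\beta((b\eta)\circ\pi)$, and let $S=\{\gamma_\eta\mid\eta\in T_1\}$. Define the subspace $S'\subseteq T_2^*$ in the same way from $\beta'$ and $\pi'$. The average of $(-1)^{\gamma_\eta(b)}$ over $\eta$ is $1$ if $b\in S^\perp$ and $0$ otherwise. Therefore
\[
\E\prod_if_i(z_i)=\E_{v,u,u'}\sum_{\beta,\beta'}\widehat\psi_u(\beta)\,\widehat{\psi'_{u'}}(\beta')\,(-1)^{\beta(1)+\beta'(1)}\Pr_b\big[b\in S^\perp,\ 1+b\in S'^\perp\big].
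\]
The same formula holds for $\bz'$ with $b\in S'^\perp$ in place of $1+b\in S'^\perp$, in which case the probability is $2^{-\dim(S+S')}$.

The set $S^\perp\cap(1+S'^\perp)$ is either empty or a coset of $S^\perp\cap S'^\perp$. It is empty exactly when $1\notin S^\perp+S'^\perp=(S\cap S')^\perp$. So the two probabilities are equal unless some $\gamma\in S\cap S'$ has $\gamma(1)=1$, and then they differ by $2^{-\dim(S+S')}$. Call $(v,u,u',\beta,\beta')$ {\em good} if such a $\gamma$ exists and $\dim(S+S')\le\rho$. By~\eqref{eq:l1}, the two expectations in (c) differ by at most $2^{-\rho}+p$, where
\[
p=\E_{v,u,u'}\sum_{\beta,\beta'\ \text{good}}|\widehat\psi_u(\beta)|\cdot|\widehat{\psi'_{u'}}(\beta')| .
\]

We bound $p$ by describing randomized strategies for $G^J$.
\begin{itemize}
\item On question $u$, the first prover samples $\beta$ with probability $|\widehat\psi_u(\beta)|$. This prover also forms a sum $\zeta\in T_1$ of $\rho$ independent terms, each a uniformly random function of one uniformly random coordinate. The answer in coordinate $i$ is $y_i(a)=\beta(\zeta\delta_{i,a})$.
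\item On question $v$, the second prover samples $u'$ given $v$, then $\beta'$ with probability $|\widehat{\psi'_{u'}}(\beta')|$, and then a uniform $\gamma'\in S'$. The answer in coordinate $i$ is $y'_i(a)=\gamma'(\delta_{i,a})$.
\end{itemize}
With probability at least $p$, the tuple $(v,u,u',\beta,\beta')$ is good. Suppose that it is, and take $\gamma$ as above. The space $S$ has dimension at most $\rho$ and is spanned by the functionals $\gamma_{\delta_{i,a}}$. Hence $\gamma=\gamma_\eta$, where $\eta$ is a sum of at most $\rho$ indicators $\delta_{i,a}$. With probability at least $(J2^R)^{-\rho}\cdot2^{-\rho}$, we have both $\zeta=\eta\circ\pi$ and $\gamma'=\gamma$. We claim that the provers then win in every coordinate $i$.

First,
\[
\sum_{a\in\pi_i^{-1}(a')}y_i(a)=\beta\big((\eta\,\delta_{i,a'})\circ\pi\big)=\gamma(\delta_{i,a'})=y'_i(a').
\]
Second, $\sum_ay'_i(a)=\gamma(1)=1$, so $y'_i\ne0$. Third, the bilinear form $(b,\theta)\mapsto\beta((b\theta)\circ\pi)$ on $T_2\times T_1$ has rank $\dim S\le\rho$. Its values on the pairs $(\eta\delta_{i,a},\delta_{i,a'})$, for $a,a'\in[R]$, form a diagonal matrix whose diagonal is $y'_i$. So $y'_i$ has at most $\rho$ nonzero entries, which proves the claim.

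By Claim~\ref{claim:game}, Theorem~\ref{thm:Raz}, and the choice $J=(\rho R)^3$, it follows that
\[
p\le(J2^{R+1})^\rho\cdot2^{-\Omega(J/R)}\le2^{-\rho}.
\]
This proves (c), and Lemma~\ref{lemma:criterion} completes the proof.
\end{proof}

Since $R$ and $J$ are polynomial in $\log n$, the hypergraph $H$ can be constructed in time $2^{(\log n)^{O(1)}}$. Apply Theorem~\ref{thm:uniformity} to make it $k$-uniform. For large $n$, its number of vertices $N$ then satisfies $\log N\le(\log n)^C$, where $C$ is an absolute constant. Propositions~\ref{prop:comp4} and~\ref{prop:sound4} give the gap $2^{\Omega(\log n)}$, which exceeds $2^{(\log N)^\delta}$ for $\delta=1/(2C)$. Theorem~\ref{thm:four} follows.\qed

\end{document}
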